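\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\ol{\overline}
\newcommand\wh{\widehat}
\newcommand\ssm{\smallsetminus}
\newcommand\hG{{\widehat{G}}}
\newcommand\hW{{\widehat{W}}}
\newcommand\bA{{\overline{A}}}
\newcommand\bN{{\overline{N}}}
\newcommand\bW{{\overline{W}}}
\newcommand\cD{{\mathcal D}}
\newcommand\cT{{\mathcal T}}
\newcommand\Ld{\Lambda}
\newcommand\ep{\varepsilon}
\newcommand\Hom{\operatorname{Hom}}
\def\co{\colon\thinspace}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{innercustomcor}{Corollary}
\newenvironment{customcorollary}[1]
  {\renewcommand\theinnercustomcor{#1}\innercustomcor}
  {\endinnercustomcor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
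\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Coset equations in virtually special groups]{Coset equations in the profinite completion of virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group with a proper, cocompact, virtually special action on a CAT(0) cube complex. We consider finite systems of equations $x_v^{-1}x_w\in Hg$, where $g\in G$ and the subgroups $H$ are convex-cocompact. We prove that the solutions in $G$ are dense among the solutions in the profinite completion $\hG$. In particular, a system which can be solved in every finite quotient of $G$ can be solved in $G$. For free groups, this is the theorem of Ash and of Herwig and Lascar. For systems which form a single cycle, it is Shepherd's theorem on products of convex-cocompact subgroups. Our proof uses neither of them. We apply the result to finite covers of special cube complexes and to homomorphisms from Coxeter groups to $\hG$.
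\vskip 0.2cm
\noindent AMS Math Classification: 20E18, 20E26, 20F65.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a residually finite group. We regard it as a subgroup of its profinite completion $\hG$ and write $\ol K$ for the closure in $\hG$ of a subset $K$. Suppose that we are given finitely many conditions of the form $x_v^{-1}x_w\in K$, where each $K$ is a coset of a subgroup of $G$. We may look for solutions in $G$ or, after replacing each $K$ by $\ol K$, in $\hG$. The latter amounts to solving the conditions in every finite quotient of $G$. The problem studied here is whether a solution in $\hG$ forces a solution in $G$.

\begin{definition}\label{system}
A \emph{coset system} over $G$ is a finite directed graph $\Delta$, possibly with loops and multiple edges, together with a coset $K_e=H_eg_e$ of a subgroup $H_e\leq G$ for every edge $e$. A \emph{solution in $G$} is a family $(x_v)_{v\in V(\Delta)}$ of elements of $G$ such that $x_v^{-1}x_w\in K_e$ for every edge $e$ from $v$ to $w$. A \emph{solution in $\hG$} is a family of elements of $\hG$ such that $x_v^{-1}x_w\in\ol K_e$ for every such edge.
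\end{definition}

When $\Delta$ is a loop, the problem asks whether a subgroup is closed in the profinite topology of $G$. When $\Delta$ is a cycle of length $m$, it asks the same about a product of $m$ subgroups (cf.\ Remark~\ref{cycles}). For finitely generated subgroups of a free group, these two cases are theorems of M.~Hall \cite{Hall} and of Ribes and Zalesskii \cite{RZ}. The case of an arbitrary graph $\Delta$ is a theorem of Herwig and Lascar \cite[Theorem~3.3]{HL}. Almeida and Delgado \cite{AD} showed that it is equivalent to Ash's theorem on inevitable graphs \cite{Ash}, by which Ash proved the type~II conjecture for finite semigroups.

For fundamental groups of compact special cube complexes, the role of finitely generated subgroups is played by convex-cocompact subgroups. These are closed by the work of Haglund and Wise \cite{HW}. For hyperbolic groups, their products are closed by a theorem of Minasyan \cite{Min}. Shepherd removed the hyperbolicity assumption, first for products of three subgroups \cite{Sh1} and then for products of any length \cite{Sh2}. All these results concern cycles. To our knowledge, the analogue of the theorem of Ash and Herwig--Lascar was open, even for right-angled Artin groups.

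Some convexity is needed, and it is not enough to ask that the subgroups $H_e$ be retracts. Let $G=F\times F$, with $F$ free, and allow as subgroups the two factors, the diagonal and the trivial group. Solutions are invariant under left translation, so one unknown can be normalized to $(1,1)$. The trivial subgroup then provides constants. The other three subgroups express that two unknowns $(a,b)$ and $(a',b')$ satisfy $a=a'$, or $b=b'$, or $ab^{-1}=a'b'^{-1}$. Starting from $(a,1)$ and $(b,1)$, we can thus define in turn $(b,b)$, $(a,b)$ and $(ab^{-1},1)$. Hence every finite system of equations over $F$ is encoded by a coset system over $G$. Coulbois and Khelif \cite{CK} found equations over a free group which have solutions in all its finite quotients and none in the group.

We use the following terminology.

\begin{definition}\label{special}
A \emph{virtually special cubulated group} is a group $G$ with a proper and cocompact action on a CAT(0) cube complex $X$, such that some finite index subgroup acts freely with special quotient in the sense of \cite{HW}. A subgroup of $G$ is \emph{convex-cocompact} if it preserves, and acts cocompactly on, a nonempty convex subcomplex of $X$.
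\end{definition}

Our main result solves the problem for this class.

\begin{customtheorem}{A}
Let $G$ be a virtually special cubulated group. Consider a coset system over $G$ in which all the subgroups $H_e$ are convex-cocompact. Then:
\begin{enumerate}
\item The solutions in $G$ are dense in the space of solutions in $\hG$.
\item If the system has a solution in every finite quotient of $G$, it has a solution in $G$.
\end{enumerate}
\end{customtheorem}

\begin{remark}
For a free group acting on a tree, Theorem~A is the theorem of Herwig and Lascar. For $\Delta$ a cycle, it is the main theorem of \cite{Sh2}. We use neither result, so we also obtain new proofs of both. Cocompactness of the action is used in an essential way, and we make no claim without it.
\end{remark}

Herwig and Lascar were concerned with approximating infinite structures by finite ones without creating forbidden configurations. If $G$ acts by automorphisms on a relational structure $M$ and $N$ is a normal subgroup, we give the orbit set $N\backslash M$ the images of the relations of $M$. Theorem~A then has the following consequence.

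\begin{customcorollary}{B}
Let a virtually special cubulated group $G$ act on a structure $M$ in a finite relational language. Assume that there are finitely many orbits on $M$ and on each relation, and that point stabilizers are convex-cocompact. Then, for every $n$, there is a finite index normal subgroup $N$ of $G$ such that every structure with at most $n$ elements which admits a homomorphism to $N\backslash M$ also admits one to $M$.
\end{customcorollary}

The proof of Theorem~A has two parts. We first treat standard subgroups of right-angled Coxeter groups (Theorem~\ref{racg}), by induction on the number of generators. As in \cite{RZ}, the tool is an action on a profinite tree. Any finite family of subtrees can be organized along a finite tree, and we use this to fold a profinite solution into a single vertex group. The use of tree-like intersection patterns of cosets in this circle of problems goes back to Otto \cite{Otto}. We then reduce the general case to this one by a form of the canonical completion and retraction of Haglund and Wise \cite{HW}, close to the imitators of \cite{Sh1}.

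Theorem~A can be combined with the results of Boggi and Zalesskii \cite{BZ} on finite subgroups of profinite completions of good groups. They conjugate one finite solvable subgroup of $\hG$ into $G$. Theorem~A allows us to move finitely many such subgroups at once, keeping the identifications among them. Let us call a group a \emph{finite solvable amalgam} if it is the quotient of a free product $\Phi_1\ast\dots\ast\Phi_m$ of finite solvable groups by finitely many relations $\gamma=\gamma'$, with $\gamma\in\Phi_i$ and $\gamma'\in\Phi_j$.

\begin{customtheorem}{C}
Let $G$ be a virtually special cubulated group in which the centralizer of every element of finite order is convex-cocompact. Then, for every finite solvable amalgam $\Pi$, the set $\Hom(\Pi,G)$ is dense in $\Hom(\Pi,\hG)$ for the topology of pointwise convergence.
\end{customtheorem}

Finitely generated Coxeter groups are finite solvable amalgams, and we get:

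\begin{customcorollary}{D}
Let $G$ be a finitely generated right-angled Coxeter group, or a hyperbolic group acting properly and cocompactly on a CAT(0) cube complex. If a finitely generated Coxeter group $\Pi$ embeds in $\hG$, then every finite subset of $\Pi$ is mapped injectively by some homomorphism $\Pi\to G$.
\end{customcorollary}

\section{Coset systems and convex-cocompact subgroups}
Let $N$ be a finite index normal subgroup of $G$. A \emph{solution modulo $N$} of a coset system is a family $(x_v)$ in $G$ such that $x_v^{-1}x_w\in K_eN$ for every edge $e$ from $v$ to $w$. This is what we mean by a solution in the finite quotient $G/N$.

\begin{lemma}\label{compact}
For a coset system over a residually finite group $G$, the following conditions are equivalent:
\begin{enumerate}
\item It has a solution in $\hG$.
\item It has a solution modulo every finite index normal subgroup of $G$.
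\end{enumerate}
\end{lemma}

\begin{proof}
For each $N$, the families in $\hG$ with $x_v^{-1}x_w\in K_e\bN$ for all $e$ form a compact set $Z_N$, which is nonempty exactly when there is a solution modulo $N$. These sets decrease with $N$. Since $\ol K_e=\bigcap_NK_e\bN$, their intersection is the set of solutions in $\hG$.
\end{proof}

Thus item (ii) of Theorem~A follows from item (i).

\begin{remark}\label{cycles}
Let $\Delta$ be an oriented cycle with cosets $H_1,\dots,H_{m-1},H_mg^{-1}$. This system has a solution in $G$ if and only if $g\in H_1\cdots H_m$. It has a solution in $\hG$ if and only if $g$ belongs to $\ol H_1\cdots\ol H_m=\ol{H_1\cdots H_m}$.
\end{remark}

We will need the following well-known facts.

\begin{lemma}\label{convex}
Let $G$ be a virtually special cubulated group, acting on $X$.
\begin{enumerate}
\item If $H$ is convex-cocompact, every finite set of vertices of $X$ lies in a convex subcomplex on which $H$ acts cocompactly.
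\item The class of convex-cocompact subgroups is closed under conjugation, passage to finite index subgroups and finite intersections.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The union of the cubes which meet a convex subcomplex is again convex. Since $X$ is locally finite, this operation preserves cocompactness, and we may iterate it.
\smallskip

\noindent
(ii): Only intersections need an argument. Let $H_i$ act cocompactly on the convex subcomplex $Y_i$, for $i=1,2$. By (i), we may assume that $Y_1\cap Y_2\neq\emptyset$. Let $G_0$ be a finite index subgroup acting freely. Two vertices which lie in the same orbit for both $H_1\cap G_0$ and $H_2\cap G_0$ lie in the same orbit for $H_1\cap H_2$. So $H_1\cap H_2$ has finitely many orbits of vertices in $Y_1\cap Y_2$.
\end{proof}

\section{A Helly theorem for profinite trees}
Our reference for profinite graphs is \cite{Ribes} (see also \cite{ZM}). By a \emph{subtree} of a profinite tree, we mean a nonempty closed connected subgraph. We use the following facts from \cite[Chapters~2 and~4]{Ribes}.
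\begin{itemize}
\item The closure of an abstractly connected subgraph is connected, and so is the union of two connected subgraphs which meet.
\item A connected profinite graph is not the disjoint union of two nonempty closed subgraphs. If it has more than one vertex, it has an edge.
\item A nonempty intersection of subtrees of a profinite tree is a subtree.
\item If a profinite group acts on a profinite tree, its fixed set is empty or a subtree.
\end{itemize}

\begin{theorem}\label{helly}
Let $\{T_i\}_{i\in I}$ be a finite nonempty family of subtrees of a profinite tree. Let $\Omega$ be the set of subsets $\omega\subseteq I$ which are maximal with the property that $\bigcap_{i\in\omega}T_i\neq\emptyset$. Then there is a finite tree $\cT$ with vertex set $\Omega$ such that, for every $i\in I$, the set $\{\omega\in\Omega\mid i\in\omega\}$ spans a connected subgraph of $\cT$.
\end{theorem}

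\begin{proof}
Suppose that three subtrees $T',T'',T'''$ meet pairwise. Then $T'\cup T''$ is a subtree, and hence so is
\[(T'\cup T'')\cap T'''=(T'\cap T''')\cup(T''\cap T''').\]
The two nonempty closed subgraphs on the right must therefore meet, so the three subtrees have a common point. By induction, replacing two members by their intersection, any finite family of subtrees which meet pairwise has a common point.

Let $\Gamma$ be the simplicial graph on $I$ in which $i\neq j$ are adjacent when $T_i\cap T_j\neq\emptyset$. By the above, $\Omega$ is the set of maximal cliques of $\Gamma$. Suppose that $1,\dots,r$, with $r\geq4$, is an induced cycle in $\Gamma$. The subtrees $T_1$, $T_2$ and $T_3\cup\dots\cup T_r$ meet pairwise, so they have a common point. Then some $j\geq3$ is adjacent to both $1$ and $2$, which is impossible. Hence $\Gamma$ is chordal.

By a theorem of Buneman and Gavril \cite{Bun,Gav}, the maximal cliques of a finite chordal graph are the vertices of a tree in which the cliques containing any given vertex span a connected subgraph. This is the required tree $\cT$.
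\end{proof}

\section{The case of standard subgroups of right-angled Coxeter groups}
Let $S$ be the vertex set of a finite simplicial graph and let $W$ be the associated right-angled Coxeter group. Thus the elements of $S$ are involutions, and adjacent ones commute. For $U\subseteq S$, let $W_U$ be the subgroup generated by $U$, and let $U^\perp$ be the set of vertices adjacent to all elements of $U$. Note that $U\cap U^\perp=\emptyset$ and $\emptyset^\perp=S$. In this section, we prove:

\begin{theorem}\label{racg}
Let $F$ be a finite subset of $\hW$ and $N$ a finite index normal subgroup of $W$. There is a map $\varphi\co F\to W$ such that:
\begin{enumerate}
\item $\varphi(f)\in f\bN$ for all $f\in F$.
\item If $f,f'\in F$, $U\subseteq S$ and $f^{-1}f'\in\bW_U$, then $\varphi(f)^{-1}\varphi(f')\in W_U$.
\end{enumerate}
\end{theorem}

Killing the generators outside $U$ gives a retraction $W\to W_U$, which extends to a retraction $\rho_U\co\hW\to\bW_U$. Therefore $\bW_U$ is the profinite completion of $W_U$. We have $\rho_U\rho_{U'}=\rho_{U\cap U'}$ and hence
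\begin{equation}\label{intersection}
\rho_U(\bW_{U'})=\bW_U\cap\bW_{U'}=\bW_{U\cap U'}.
\end{equation}

For $s\in S$, the group $W$ is the free product of $W_{S\ssm\{s\}}$ and $W_{s^\perp}\times\langle s\rangle$ amalgamated over $W_{s^\perp}$. So $\hW$ is the corresponding profinite amalgamated product. It acts on the standard graph $T_s$, with
\[V(T_s)=\hW/\bW_{S\ssm\{s\}}\ \sqcup\ \hW/(\bW_{s^\perp}\times\langle s\rangle),\qquad E(T_s)=\hW/\bW_{s^\perp},\]
where incidence is inclusion of cosets. This graph is a profinite tree (cf.\ \cite{ZM} and \cite[Chapter~6]{Ribes}).

\subsection{Two preliminary lemmas}
Fix $t\in S$ and put $S'=S\ssm\{t\}$ and $A=W_{S'}$. The first lemma is a profinite version of a known fact on intersections of parabolic subgroups in graph products (cf.\ \cite{AM}, and \cite{CPZ} for related results on pro-$\mathcal C$ right-angled Artin groups).

\begin{lemma}\label{parabolic}
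For every double coset $E=\bA g\bA$ in $\hW$, there are $\Ld\subseteq S'$ and $d\in E\cap\bW_{\Ld^\perp}$ such that $\bA\cap d\bA d^{-1}=\bW_\Ld$.
\end{lemma}

\begin{proof}
Let $P=\bA\cap g\bA g^{-1}$. Choose $\Ld\subseteq S'$ minimal such that $P$ is conjugate in $\bA$ to a subgroup of $\bW_\Ld$. After multiplying $g$ on the left by an element of $\bA$, we may assume that $P\leq\bW_\Ld$. Put $d=g\,\rho_{S'}(g)^{-1}$. Then $d\in E$, $\rho_{S'}(d)=1$ and $P=\bA\cap d\bA d^{-1}$. For $x\in P$, the element $d^{-1}xd$ lies in $\bA$, so it equals $\rho_{S'}(d^{-1}xd)=x$. Thus $d$ centralizes $P$.

Let $s\in S\ssm(\Ld\cup\Ld^\perp)$. Since $s\notin\Ld$, the group $P$ fixes the vertex $\bW_{S\ssm\{s\}}$ of $T_s$, and hence also its translate by $d$. Suppose that these vertices are distinct. Then $P$ fixes an edge, so $P\leq h\bW_{s^\perp}h^{-1}$ for some $h\in\hW$. Applying $\rho_\Ld$, we get
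\[P\leq\rho_\Ld(h)\,\bW_{\Ld\cap s^\perp}\,\rho_\Ld(h)^{-1}.\]
Since $s\notin\Ld^\perp$, the set $\Ld\cap s^\perp$ is a proper subset of $\Ld$, against minimality. Therefore $d\in\bW_{S\ssm\{s\}}$.

By \eqref{intersection}, it follows that $d\in\bW_{\Ld\cup\Ld^\perp}=\bW_\Ld\times\bW_{\Ld^\perp}$. Since $\rho_\Ld(d)=\rho_\Ld\rho_{S'}(d)=1$, we have $d\in\bW_{\Ld^\perp}$. Then $d$ centralizes $\bW_\Ld$, so that $\bW_\Ld\leq P$.
\end{proof}

The second lemma says that finitely many cosets of standard subgroups which join two cosets of $\bA$ can be made to do so in parallel.

\begin{lemma}\label{bridge}
Let $B,B'\in\hW/\bA$. Let $D_i\in\hW/\bW_{U_i}$, for $i=1,\dots,k$, be cosets which meet both $B$ and $B'$. Put $U=\bigcap_iU_i$, with $U=S$ if $k=0$. Then there are $\Ld\subseteq S'$, $a\in B$, $d\in\bW_{U\cap\Ld^\perp}$ and $c_1,\dots,c_k\in\bW_\Ld$ such that
\[ad\in B',\qquad ac_i\in D_i\cap B,\qquad adc_i\in D_i\cap B'\qquad(i=1,\dots,k).\]
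\end{lemma}

\begin{proof}
Consider the double coset $E=B^{-1}B'$. If $V\subseteq S$ and $g\in E\cap\bW_V$, then \eqref{intersection} gives
\begin{equation}\label{retractcoset}
\rho_V(E)=(\bA\cap\bW_V)\,g\,(\bA\cap\bW_V)=E\cap\bW_V.
\end{equation}
Choose $p_i\in D_i\cap B$ and $p_i'\in D_i\cap B'$. Since $p_i^{-1}p_i'\in E\cap\bW_{U_i}$, each $\rho_{U_i}$ maps $E$ into itself. So does their composition $\rho_U$.

Lemma~\ref{parabolic} gives $\Ld\subseteq S'$ and $d_0\in E\cap\bW_{\Ld^\perp}$ with $\bA\cap d_0\bA d_0^{-1}=\bW_\Ld$. Put $d=\rho_U(d_0)$, an element of $E\cap\bW_{U\cap\Ld^\perp}$. By \eqref{retractcoset} for $V=\Ld^\perp$, we have $d=\alpha d_0\beta$ with $\alpha,\beta\in\bA\cap\bW_{\Ld^\perp}$. Hence
\[\bA\cap d\bA d^{-1}=\alpha\bW_\Ld\alpha^{-1}=\bW_\Ld.\]

If $k=0$, we take any $a\in B$ with $ad\in B'$. Otherwise, \eqref{retractcoset} for $V=U_i$ shows that, after multiplying $p_i$ and $p_i'$ on the right by elements of $\bA\cap\bW_{U_i}$, we have $p_i^{-1}p_i'=d$ for all $i$. This does not move $p_i$ out of $D_i\cap B$, nor $p_i'$ out of $D_i\cap B'$. Put $a=p_1$ and $c_i=p_1^{-1}p_i$. Then $c_i\in\bA$ and $d^{-1}c_id=p_1'^{-1}p_i'\in\bA$, so $c_i\in\bW_\Ld$. Finally, $ac_i=p_i$ and $adc_i=ac_id=p_i'$.
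\end{proof}

\subsection{Proof of Theorem~\ref{racg}}
We argue by induction on $|S|$. There is nothing to prove if $S$ or $F$ is empty. Otherwise, fix $t\in S$ and keep the above notation.
\smallskip

\noindent
\emph{Step 1: a finite tree.} Let $\cD$ be the finite set of all cosets $f\bW_U$, with $f\in F$ and $U\subseteq S$. For $D=f\bW_U$, we write $U(D)=U$ and define a subtree $T(D)$ of $T_t$ as follows. If $t\notin U$, it is the single vertex $f\bA$. If $t\in U$, it consists of the edges $p\bW_{t^\perp}$, for $p\in D$, and of their endpoints. This closed subgraph is connected. Indeed, every generator of $W_U$ fixes an endpoint of the edge $\bW_{t^\perp}$, so the $W_U$-orbit of this edge spans an abstractly connected graph, and $T(D)$ is a translate of its closure.

In both cases, a coset $B\in\hW/\bA$ is a vertex of $T(D)$ if and only if $B\cap D\neq\emptyset$. A vertex $p(\bW_{t^\perp}\times\langle t\rangle)$ of the other kind has exactly two neighbours, namely $p\bA$ and $pt\bA$, and if it lies in $T(D)$ then so do they. Hence, whenever some of the subtrees $T(D)$ have a common point, they have a common vertex in $\hW/\bA$.

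Let $\cT$ be the finite tree given by Theorem~\ref{helly} for the family $\{T(D)\}_{D\in\cD}$. Its vertices, which we call \emph{nodes}, are subsets of $\cD$. For every node $\omega$, choose a coset $B_\omega\in\hW/\bA$ which meets all $D\in\omega$.

For $f\in F$, the subtrees $T(f\bW_U)$, for $U\subseteq S$, all contain $f\bA$. So there is a node $\omega(f)$ which contains all the cosets $f\bW_U$. Taking $U=\emptyset$, we see that $f\in B_{\omega(f)}$.
\smallskip

\noindent
\emph{Step 2: folding into $\bA$.} Choose a root $\omega_0$ of $\cT$ and orient the edges away from it. For an edge $\ep$ from $\omega$ to $\omega'$, let $U_\ep$ be the intersection of the sets $U(D)$ for $D\in\omega\cap\omega'$. Apply Lemma~\ref{bridge} to $B_\omega$, $B_{\omega'}$ and these cosets $D$. We obtain
\[\Ld_\ep\subseteq S',\qquad a_\ep\in B_\omega,\qquad d_\ep\in\bW_{U_\ep\cap\Ld_\ep^\perp},\qquad c_{\ep,D}\in\bW_{\Ld_\ep}\quad(D\in\omega\cap\omega').\]
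Choose $h_{\omega_0}\in B_{\omega_0}$. Moving away from the root, define
\[u_\ep=h_\omega^{-1}a_\ep,\qquad h_{\omega'}=h_\omega u_\ep d_\ep u_\ep^{-1}.\]
Inductively, $u_\ep\in\bA$ and $h_{\omega'}=a_\ep d_\ep u_\ep^{-1}\in B_{\omega'}$. Moreover, for $D\in\omega\cap\omega'$,
\begin{equation}\label{twoends}
h_\omega u_\ep c_{\ep,D}=a_\ep c_{\ep,D}\in D,\qquad h_{\omega'}u_\ep c_{\ep,D}=a_\ep d_\ep c_{\ep,D}\in D.
\end{equation}

Let $F'\subseteq\bA$ be the finite set of all the elements $h_{\omega(f)}^{-1}f$, $u_\ep$ and $u_\ep c_{\ep,D}$. The induction hypothesis, applied to $A$, $F'$ and $N\cap A$, gives a map $\varphi'\co F'\to A$.
\smallskip

\noindent
\emph{Step 3: unfolding in $W$.} Choose $h'_{\omega_0}\in W\cap h_{\omega_0}\bN$ and, for every edge $\ep$, an element
\[d_\ep'\in W_{U_\ep\cap\Ld_\ep^\perp}\cap d_\ep\bN.\]
Moving away from the root, define
\[h'_{\omega'}=h'_\omega\,\varphi'(u_\ep)\,d'_\ep\,\varphi'(u_\ep)^{-1}\in W.\]
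Then $h'_\omega\in h_\omega\bN$ for every node $\omega$. We put
\[\varphi(f)=h'_{\omega(f)}\,\varphi'\big(h_{\omega(f)}^{-1}f\big).\]
This map satisfies item (i).

To prove item (ii), let $f,f'\in F$ lie in the same coset $D=f\bW_U$. Call a pair $(\omega,x)$ \emph{admissible} if $D\in\omega$, $x\in F'$ and $h_\omega x\in D$. Its \emph{value} is the coset $h'_\omega\varphi'(x)W_U$. The pairs $(\omega(f),h_{\omega(f)}^{-1}f)$ and $(\omega(f'),h_{\omega(f')}^{-1}f')$ are admissible, with values $\varphi(f)W_U$ and $\varphi(f')W_U$. We must show that these values agree.

Two admissible pairs $(\omega,x)$ and $(\omega,y)$ at the same node have the same value. Indeed, $x^{-1}y\in\bA\cap\bW_U=\bW_{U\cap S'}$, and so $\varphi'(x)^{-1}\varphi'(y)\in W_{U\cap S'}$.

Next, let $\ep$ be an edge from $\omega$ to $\omega'$ with $D\in\omega\cap\omega'$, and put $x=u_\ep c_{\ep,D}$. By \eqref{twoends}, both $(\omega,x)$ and $(\omega',x)$ are admissible. Since $u_\ep^{-1}x\in\bW_{\Ld_\ep}$, the element $c'=\varphi'(u_\ep)^{-1}\varphi'(x)$ lies in $W_{\Ld_\ep}$ and therefore commutes with $d'_\ep$. Hence
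\[\big(h'_\omega\varphi'(x)\big)^{-1}\,h'_{\omega'}\varphi'(x)=c'^{-1}d'_\ep c'=d'_\ep\in W_{U_\ep}\leq W_U,\]
and the two pairs have the same value.

By Theorem~\ref{helly}, all nodes on the path from $\omega(f)$ to $\omega(f')$ contain $D$. Applying the last two observations along this path, we get $\varphi(f)W_U=\varphi(f')W_U$. \qed

\section{The case of convex-cocompact subgroups}
Let $Z$ be a CAT(0) cube complex and $W$ a right-angled Coxeter group with generating set $S$. A \emph{$W$-labelling} of $Z$ assigns an element of $S$ to every hyperplane, and hence to every edge, in such a way that:
\begin{itemize}
\item distinct edges at a vertex have distinct labels;
\item two edges at a vertex span a square if and only if their labels are adjacent.
\end{itemize}
The basic example is the Davis complex $\Sigma(W)$. Its vertex set is $W$ and the edge $\{w,ws\}$ has label $s$. A $W$-labelling restricts to a $W$-labelling of any convex subcomplex.

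For a vertex $z\in Z^0$ and $s\in S$, let $z\cdot s$ be the other endpoint of the edge of $Z$ with label $s$ at $z$. If there is no such edge, let $z\cdot s=z$.

\begin{lemma}\label{action}
For a $W$-labelling of $Z$, the following hold:
\begin{enumerate}
\item If $s$ and $t$ are equal or adjacent, there is an edge with label $s$ at $z$ if and only if there is one at $z\cdot t$.
\item The above rule defines a right action of $W$ on $Z^0$. It commutes with all automorphisms of $Z$ which preserve the labels.
\item The product $\delta(z,z')\in W$ of the labels along an edge path from $z$ to $z'$ does not depend on the path, and $z\cdot\delta(z,z')=z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): This is clear if $s=t$ or $z\cdot t=z$. Otherwise, an edge with label $s$ at one end of the edge $\{z,z\cdot t\}$ spans a square with it, and this gives such an edge at the other end.
\smallskip

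\noindent
(ii): Clearly $(z\cdot s)\cdot s=z$. Let $s$ and $t$ be adjacent. If both labels occur at $z$, then $(z\cdot s)\cdot t$ and $(z\cdot t)\cdot s$ are both the opposite corner of the square they span. If, say, $s$ does not occur at $z$, both equal $z\cdot t$ by (i). The last assertion is clear.
\smallskip

\noindent
(iii): The complex $Z$ is simply connected, and the words $s^2$ and $stst$ read along backtracks and around squares are trivial in $W$.
\end{proof}

From now on, $G$ is a virtually special cubulated group acting on $X$. By \cite[Proposition~3.10 and Theorem~4.2]{HW}, some finite index subgroup $G_0$ of $G$ embeds in a finitely generated right-angled Coxeter group $W$, in such a way that $X$ embeds $G_0$-equivariantly in $\Sigma(W)$ as a convex subcomplex. In particular, $X$ has a $G_0$-invariant $W$-labelling.

The next lemma says that a convex subcomplex is embedded, and does not inter-osculate with hyperplanes, in a suitable finite cover. Results of this kind are known (cf.\ \cite{HW,Sh1}). We include a short proof.

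\begin{lemma}\label{cover}
Let $H\leq G$ act cocompactly on a nonempty convex subcomplex $Y$ of $X$. There is a finite index subgroup $N_Y$ of $G_0$ such that, for all $n\in N_Y$:
\begin{enumerate}
\item If $nY\cap Y\neq\emptyset$, then $n\in H$.
\item If a hyperplane $\mathfrak h$ crosses $Y$, then every edge of $X$ which is dual to $n\mathfrak h$ and has an endpoint in $Y$ is contained in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H_0=H\cap G_0$. By Lemma~\ref{action} for $Z=Y$, the group $W$ acts on the right on the finite set $H_0\backslash Y^0$. Let $W_1$ be the kernel of this action and $N_Y=G_0\cap W_1$. Fix $y_0\in Y^0\subseteq W$ and define
\[\theta\co W\to H_0\backslash Y^0,\qquad\theta(w)=(H_0y_0)\cdot(y_0^{-1}w).\]
Then $\theta(ws)=\theta(w)\cdot s$. Since $W_1$ is normal, $\theta(nw)=\theta(w)$ for $n\in N_Y$. By item (iii) of Lemma~\ref{action}, $\theta(y)=H_0y$ for $y\in Y^0$.
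\smallskip

\noindent
(i): If $y$ and $ny$ are vertices of $Y$, then $H_0ny=\theta(ny)=\theta(y)=H_0y$. Hence $n\in H_0$.
\smallskip

\noindent
(ii): Call an edge $\{w,ws\}$ \emph{active} if $Y$ has an edge with label $s$ at the vertices in the orbit $\theta(w)$. By item (i) of Lemma~\ref{action}, this does not depend on the choice of the endpoint $w$, and it is the same for opposite sides of a square. So it only depends on the dual hyperplane. It is also invariant under $N_Y$. Finally, an edge with an endpoint in $Y$ is active if and only if it lies in $Y$. Thus the edges dual to $\mathfrak h$ are active, so are those dual to $n\mathfrak h$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{compact}, it suffices to prove item (i). Let $(x_v)$ be a solution in $\hG$. Fix a vertex $o$ of $X$. For each edge $e$ of $\Delta$, use Lemma~\ref{convex} to choose a convex subcomplex $Y_e$ which contains $o$ and $g_eo$ and on which $H_e$ acts cocompactly. Let $N$ be any finite index normal subgroup of $G$ contained in $G_0$ and in all the groups $N_{Y_e}$. We will find a solution $(x_v')$ in $G$ with $x_v'\in\bN x_v$ for all $v$.
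\smallskip

\noindent
\emph{Step 1: a new labelling.} Consider the finite graph whose vertices are the $N$-orbits of hyperplanes of $X$, two orbits being adjacent if they contain hyperplanes which cross. Hyperplanes in the same orbit have the same $W$-label, so this graph has no loops. Let $R$ be its right-angled Coxeter group.

Labelling each hyperplane by its orbit gives an $R$-labelling of $X$. Indeed, distinct edges at a vertex have distinct $W$-labels and hence distinct orbits. If they span a square, their orbits are adjacent. Conversely, if their orbits are adjacent, so are their $W$-labels, and the edges span a square.

In the rest of the proof, the right action on $X^0$ and the function $\delta$ are those of this $R$-labelling. Since $N$ preserves the labels, $\eta(n)=\delta(o,no)$ defines a homomorphism $\eta\co N\to R$, and
\begin{equation}\label{cocycle}
\delta(o,nx)=\eta(n)\,\delta(o,x)\qquad(n\in N,\ x\in X^0).
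\end{equation}
We extend $\eta$ to a continuous homomorphism $\bN=\wh N\to\wh R$. The group $R$ acts on the finite set $N\backslash X^0$. Let $R_0$ be the kernel of this action.
\smallskip

\noindent
\emph{Step 2: passing to $\wh R$.} Write $x_v=n_vr_v$, with $n_v\in\bN$ and $r_v\in G$, and put $o_v=r_vo$. For an edge $e$ from $v$ to $w$, put
\[Y_e'=r_vY_e,\qquad H_e'=r_vH_er_v^{-1},\qquad K_e'=N\cap r_vK_er_w^{-1}.\]
Since $N$ is normal in $G$, both conclusions of Lemma~\ref{cover} hold for $Y_e'$, $H_e'$ and all $n\in N$. Since $\bN$ is open, we have
\[n_v^{-1}n_w\in\bN\cap r_v\ol K_er_w^{-1}=\ol{K_e'}.\]
In particular, $K_e'$ is nonempty. Note that $o_v\in Y_e'$ and that $ko_w\in Y_e'$ for all $k\in K_e'$.

Let $U_e$ be the set of $N$-orbits which contain a hyperplane crossing $Y_e'$. For $k\in K_e'$, we can join $o_v$ to $ko_w$ inside $Y_e'$. By \eqref{cocycle}, this gives
\[\delta(o,o_v)^{-1}\,\eta(k)\,\delta(o,o_w)=\delta(o_v,ko_w)\in R_{U_e}.\]
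By continuity, the elements $z_v=\eta(n_v)\,\delta(o,o_v)$ of $\wh R$ satisfy $z_v^{-1}z_w\in\ol R_{U_e}$. Theorem~\ref{racg} now provides elements $z_v'\in R\cap z_v\ol R_0$ such that $z_v'^{-1}z_w'\in R_{U_e}$ for every edge $e$ from $v$ to $w$.
\smallskip

\noindent
\emph{Step 3: returning to $G$.} Since $N$ is dense in $\bN$, for each $v$ there is an $n\in N$ with $z_v'\in\eta(n)\delta(o,o_v)R_0=\delta(o,no_v)R_0$. We have $o\cdot\delta(o,no_v)=no_v$, and $R_0$ preserves every $N$-orbit of vertices. Therefore
\[o\cdot z_v'=n_v'o_v\qquad\mbox{for some }n_v'\in N.\]
Put $x_v'=n_v'r_v$, so that $x_v'\in\bN x_v$.

Let $e$ be an edge from $v$ to $w$, and put $m=n_v'^{-1}n_w'$ and $u=z_v'^{-1}z_w'\in R_{U_e}$. Since the actions of $N$ and $R$ commute,
\[mo_w=n_v'^{-1}\big((o\cdot z_v')\cdot u\big)=o_v\cdot u.\]
By item (ii) of Lemma~\ref{cover}, every generator in $U_e$ maps the vertex set of $Y_e'$ into itself. Hence $mo_w\in Y_e'$. Pick $k\in K_e'$. The element $mk^{-1}\in N$ takes the vertex $ko_w$ of $Y_e'$ to the vertex $mo_w$ of $Y_e'$. By item (i) of Lemma~\ref{cover}, it lies in $H_e'$. Thus $m\in H_e'k=r_vK_er_w^{-1}$, that is, $x_v'^{-1}x_w'\in K_e$.
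\end{proof}

\section{Applications}
\subsection{Finite quotients of structures and finite covers}

\begin{proof}[Proof of Corollary~B]
Choose representatives $m_j$ for the orbits of $G$ on $M$, with stabilizers $H_j$. For each relation, choose representatives for its orbits and write them in the form $(g_1m_{j_1},\dots,g_rm_{j_r})$.

Let $Q$ be a structure with at most $n$ elements. A \emph{type} for $Q$ assigns an index $j(q)$ to each element $q$. It also assigns, to each relation and each tuple $\tau=(q_1,\dots,q_r)$ of $Q$ in that relation, one of the chosen representatives $(g_1m_{j_1},\dots,g_rm_{j_r})$ for the same relation, with $j_i=j(q_i)$. A type determines a coset system. Its vertices are the elements $q$ and the tuples $\tau$, counted once for each relation, and there is an edge from $q_i$ to $\tau$ with coset $H_{j_i}g_i^{-1}$.

The condition attached to this edge says that $x_\tau g_im_{j_i}=x_{q_i}m_{j_i}$. So a solution in $G$ gives the homomorphism $q\mapsto x_qm_{j(q)}$ from $Q$ to $M$. Modulo $N$, the condition says that these two points lie in the same $N$-orbit. So a homomorphism $Q\to N\backslash M$ gives a solution modulo $N$ for some type.

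Up to isomorphism, there are finitely many structures $Q$ and finitely many types. By Theorem~A, there is a single finite index normal subgroup $N$ such that each of these systems which has no solution in $G$ has none modulo $N$. This subgroup has the required property.
\end{proof}

For instance, the intersection pattern of a bounded number of convex pieces in a suitable finite cover already occurs in the universal cover. Recall that an \emph{elevation} of a map $Y\to C$ to a cover $C'$ of $C$ is a component of $Y\times_CC'$, with its map to $C'$.

\begin{theorem}\label{elevations}
Let $C$ be a compact connected special cube complex, $Y\to C$ a local isometry from a compact cube complex, not necessarily connected, and $n\geq1$. There is a finite regular cover $C'$ of $C$ with the following property. For any elevations $Y_1',\dots,Y_n'$ to $C'$, there are elevations $\widetilde Y_1,\dots,\widetilde Y_n$ to the universal cover such that:
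\begin{enumerate}
\item $\widetilde Y_i$ and $Y_i'$ cover the same component of $Y$.
\item For every nonempty $I\subseteq\{1,\dots,n\}$, if the images of the $Y_i'$, for $i\in I$, have a common point, then so do the images of the $\widetilde Y_i$, for $i\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G=\pi_1(C)$ act on the universal cover $X$, and let $M$ be the set of elevations to $X$. They embed as convex subcomplexes, on which their stabilizers act cocompactly. Give $M$ a unary relation for each component of $Y$ and, for each $r\leq n$, the $r$-ary relation of having a common vertex. There are finitely many orbits of vertices, and each vertex lies in finitely many elevations. So each relation has finitely many orbits.

For a finite index normal subgroup $N$, the set $N\backslash M$ is the set of elevations to $N\backslash X$. Some of them have a common point in $N\backslash X$ if and only if they have representatives with a common vertex in $X$. The theorem then follows from Corollary~B.
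\end{proof}

\subsection{Homomorphisms from amalgams of finite groups}
Following \cite{BZ}, a group is of \emph{finite virtual cohomological type} if, for every prime $p$, its virtual $p$-cohomological dimension is finite and its cohomology groups with coefficients in finite modules of characteristic $p$ are finite. We use the following result, which is part of \cite[Corollary~D]{BZ}.

\begin{theorem}[Boggi--Zalesskii]\label{BZthm}
Let $G$ be residually finite, good in the sense of Serre and of finite virtual cohomological type. Assume that the normalizer of every finite solvable subgroup of $G$ has the same three properties, and that its closure in $\hG$ is its profinite completion. Then:
\begin{enumerate}
\item Every finite solvable subgroup of $\hG$ is conjugate to a subgroup of $G$.
\item Two elements of finite order of $G$ which are conjugate in $\hG$ are conjugate in $G$.
\item $C_{\hG}(\Phi)=\ol{C_G(\Phi)}$ for every finite subgroup $\Phi$ of $G$.
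\end{enumerate}
\end{theorem}

\begin{proposition}\label{hypotheses}
A group $G$ as in Theorem~C satisfies the hypotheses of Theorem~\ref{BZthm}.
\end{proposition}

\begin{proof}
Let $\Phi$ be a finite subgroup of $G$, possibly trivial. By Lemma~\ref{convex}, the centralizer $C_G(\Phi)$ is convex-cocompact. A compact cube complex with a local isometry to a special one is special \cite{HW}. Since $C_G(\Phi)$ has finite index in $N_G(\Phi)$, the latter is virtually the fundamental group of a compact special cube complex. It is therefore residually finite, good and of finite virtual cohomological type (cf.\ \cite[Proposition~3.8]{MZ} and \cite[Section~6.2]{BZ}).

Every finite index subgroup of $N_G(\Phi)$ is a finite union of cosets of a convex-cocompact subgroup. By Theorem~A and Remark~\ref{cycles}, it is closed in the profinite topology of $G$. Hence the closure of $N_G(\Phi)$ in $\hG$ is its profinite completion.
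\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\Pi$ be an amalgam of the finite solvable groups $\Phi_1,\dots,\Phi_m$, let $f\co\Pi\to\hG$ be a homomorphism and let $N$ be a finite index normal subgroup of $G$. By Proposition~\ref{hypotheses} and item (i) of Theorem~\ref{BZthm}, there are elements $x_i\in\hG$ and homomorphisms $\iota_i\co\Phi_i\to G$ such that
\[f(\gamma)=x_i\,\iota_i(\gamma)\,x_i^{-1}\qquad(\gamma\in\Phi_i).\]

Let $\gamma=\gamma'$ be one of the defining relations, with $\gamma\in\Phi_i$ and $\gamma'\in\Phi_j$. Then $x_i^{-1}x_j$ conjugates $\iota_j(\gamma')$ to $\iota_i(\gamma)$. By item (ii) of Theorem~\ref{BZthm}, some $g\in G$ satisfies $g\,\iota_j(\gamma')\,g^{-1}=\iota_i(\gamma)$. By item (iii),
\[x_i^{-1}x_j\in C_{\hG}(\iota_i(\gamma))\,g=\ol{C_G(\iota_i(\gamma))\,g}.\]

Thus $(x_i)$ is a solution in $\hG$ of a coset system with one edge for each defining relation, in which all subgroups are convex-cocompact. Theorem~A gives a solution $(x_i')$ in $G$ with $x_i'\in\bN x_i$. The homomorphisms $\gamma\mapsto x_i'\,\iota_i(\gamma)\,x_i'^{-1}$ then respect the defining relations. They define a homomorphism $\Pi\to G$ which agrees with $f$ modulo $\bN$.
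\end{proof}

\begin{proof}[Proof of Corollary~D]
A right-angled Coxeter group is virtually special for its action on the Davis complex \cite{HW}. Each of its elements of finite order is conjugate to the product of the generators in a clique $U$. The centralizer of this product is the standard subgroup on $U\cup U^\perp$, which is convex-cocompact.

A hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually special by Agol's theorem \cite{Agol}. Centralizers of its elements are quasiconvex, and hence convex-cocompact by \cite{Hag,SW}.

So Theorem~C applies to $G$ in both cases. The Coxeter presentation exhibits $\Pi$ as an amalgam of groups of order $2$ and finite dihedral groups. The embedding $\Pi\to\hG$ is therefore a limit of homomorphisms $\Pi\to G$. The corollary follows, since being injective on a given finite subset is an open condition.
\end{proof}

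\end{document}
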